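\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{keylemma}{\sc Key-lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{definition}{\sc Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hit}{\mathbf{t}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\mm}{\mu\!\times\!\mu}

\begin{document}

\begin{center}
{\large\scshape A separating letter and the moments}\\
{\large\scshape of hitting times for Gibbsian sources}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the two strong approximation
theorems of Chazottes and Ugalde for hitting times under a Bowen-Gibbs
measure. The exponential approximation of hitting times, and the mixing
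theory behind it, are replaced by a remark on words: if $a$ does not occur
in $u$, then for some letter $b$ it occurs in $uba$ only at the end. This
bounds the tail of every hitting time by a geometric one, with no error term,
and both theorems follow at once. We also correct the moment theorem at the
single exponent $q=-1$, where a factor $n$ is missing from the original
statement.
\end{abstract}

\section{Introduction}

Suppose that a source with law $\mu$ emits two independent sequences $x$ and
$y$, and let $\w_n(x,y)$ be the first position at which the first $n$ symbols
of $x$ can be read in $y$. For a Gibbsian source, $\frac1n\log\w_n$ converges
almost surely to the entropy \cite{shields}. The large fluctuations of this
estimator are governed by the moments of $\w_n$. The main theorem of
Chazottes and Ugalde \cite[Theorem 3.1]{CU} compares these moments with sums
over the words $a$ of length $n$:\footnote{We write $b_n\backsim c_n$ when
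$b_n/c_n$ stays between two positive constants for all $n\ge1$. The constants
may depend on $\mu$ and $q$.}
\[
\int\w_n^q\,d\mm\backsim\sum_a\mu[a]^{1-q}\quad(q>-1),\qquad
\int\w_n^q\,d\mm\backsim\sum_a\mu[a]^{2}\quad(q<-1).
\]
A companion result \cite[Theorem 3.2]{CU} compares $\w_n(x,y)$ with
$1/\mu[x_1\dots x_n]$ almost surely.

The proofs in \cite{CU} have three layers. Gibbs measures are $\psi$-mixing
\cite{bowen,walters}. For $\psi$-mixing processes, Abadi \cite{abadi}
approximates the law of a rescaled hitting time by an exponential law, with
an error that decays in time. This approximation is then integrated, together
with a second estimate from \cite{abadi} for short times. More recently,
Cuneo and Raqu\'epas \cite{CR} found the exponential growth rate of the
moments by elementary bounds, for a much larger class of measures. Their tail
bound loses a factor $n$ in the time scale, so it does not give the moments
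up to constants.

The purpose of this note is to show that neither mixing nor an exponential
approximation is needed. Take a word $u$ in which $a$ has not yet appeared.
Appending $a$ to $u$ produces an occurrence of $a$, but possibly not the
first one, because of overlaps. We observe that one well-chosen letter placed
between $u$ and $a$ always removes all these overlaps. Under a Gibbs measure,
this letter costs a constant factor. Hence, as long as $a$ has not appeared,
it appears at the next position with probability at least $c\,\mu[a]$. The
rescaled hitting time is then stochastically trapped between a uniform
variable and a shifted exponential one, and the theorems can be read off.
The only property of $\mu$ we use, besides invariance, is the inequality
that defines Bowen-Gibbs measures.

\medskip
\noindent{\bf Outline of the paper}.
Section \ref{setup} fixes the notation and proves the lemma on words and the
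key estimate. Section \ref{main} proves the two theorems, and Section
\ref{cor} recovers the hitting-time spectrum. Section \ref{final}, on which
nothing else depends, discusses earlier work and subshifts of finite type.

\section{Set-up and key estimate}\label{setup}

As in \cite{CU}, we work on the full shift $X=\A^{\mathbb N}$ over a finite
alphabet $\A$, with shift map $T$. We assume $|\A|\ge2$, since otherwise
$\w_n\equiv1$. We write $x_i^j=x_i\dots x_j$. For a word $u$ of length $|u|$,
the cylinder $[u]$ is the set of sequences beginning with $u$. The empty word
is allowed, and its cylinder is $X$.

\begin{definition}
For $n\ge1$, $a\in\A^n$ and $x,y\in X$, let
\[
\hit_a(y)=\inf\{j\ge1: y_j^{j+n-1}=a\},\qquad \w_n(x,y)=\hit_{x_1^n}(y).
\]
\end{definition}

\noindent{\sc Bowen-Gibbs property}.
Let $\varphi:X\to\mathbb R$ be a potential with summable variations and
pressure $P(\varphi)$, and let $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ T^i$.
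Its Bowen-Gibbs measure \cite{bowen,walters} is the $T$-invariant probability
measure $\mu$ for which there is $K\ge1$ with
\begin{equation}\label{gibbs}
K^{-1}\le\frac{\mu[x_1^n]}{\exp(S_n\varphi(x)-nP(\varphi))}\le K
\qquad(x\in X,\ n\ge1).
\end{equation}
Since $S_{m+n}\varphi=S_m\varphi+S_n\varphi\circ T^m$, this gives
$\mu[uv]\ge K^{-3}\mu[u]\mu[v]$ for all words $u,v$. Using it twice, we get
\begin{equation}\label{glue}
\mu[ubv]\ge c\,\mu[u]\,\mu[v]\qquad\text{for all words $u,v$ and all letters $b$},
\end{equation}
where $c=K^{-6}\min_{b\in\A}\mu[b]\in(0,1)$. In particular each one-letter
extension of $u$ carries a fraction at least $c$ of $\mu[u]$, and therefore
at most $1-c$. Thus
\begin{equation}\label{size}
c^n\le\mu[a]\le(1-c)^n\qquad(a\in\A^n).
\end{equation}

The following lemma contains all the combinatorics we need.

\begin{lemma}[Separating letter]\label{letter}
Let $a$ be a non-empty word which does not occur in the word $u$. Then there
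is a letter $b$ such that the only occurrence of $a$ in $uba$ is the final
one.
\end{lemma}

\begin{proof}
We show that at most one letter fails. If $b$ fails, the extra occurrence of
$a$ is not contained in $u$, so it covers the inserted letter. Hence, if both
$b$ and $b'$ fail,
\[
a=r\,b\,s=r'\,b'\,s',
\]
where $r,r'$ are suffixes of $u$ and $s,s'$ are prefixes of $a$. By symmetry
we may assume that $d=|r'|-|r|=|s|-|s'|\ge0$. Let $z$ be the prefix of $a$ of
length $d$.

The words $r'$ and $s$ are prefixes of $a$, so both begin with $z$. Moreover
$r'$ ends with $r$ (both are suffixes of $u$), and $s$ ends with $s'$ (both
are suffixes of $a$). Comparing lengths, we get $r'=zr$ and $s=zs'$, that is,
\[
r\,b\,z\,s'=z\,r\,b'\,s'.
\]
Counting how many times the letter $b$ appears on each side gives $b'=b$.
\end{proof}

\begin{keylemma}[Geometric bounds for hitting times]\label{key}
Let $\mu$ be a Bowen-Gibbs measure, $a$ a non-empty word and $p=\mu[a]$. For
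every integer $k\ge1$,
\begin{equation}\label{hazard}
cp\;\mu\{\hit_a\ge k\}\le\mu\{\hit_a=k\}\le p .
\end{equation}
Consequently, for every real $t>0$,
\begin{equation}\label{tails}
\mu\{p\,\hit_a\le t\}\le t\qquad\text{and}\qquad
\mu\{p\,\hit_a>t\}\le e^{-c(t-p)} .
\end{equation}
\end{keylemma}

\begin{proof}
The upper bound in \eqref{hazard} holds because
$\{\hit_a=k\}\subset T^{-(k-1)}[a]$. The lower bound is clear for $k=1$,
since $\mu\{\hit_a=1\}=p$. For $k\ge2$, let $u$ range over the words of
length $k-2$ in which $a$ does not occur, and let $b_u$ be given by Lemma
\ref{letter}. The cylinders $[ub_ua]$ are disjoint and contained in
$\{\hit_a=k\}$, while the cylinders $[u]$ cover $\{\hit_a\ge k\}$. By
\eqref{glue},
\[
\mu\{\hit_a=k\}\ge\sum_u\mu[ub_ua]\ge cp\sum_u\mu[u]\ge cp\;\mu\{\hit_a\ge k\}.
\]

From \eqref{hazard} we get $\mu\{\hit_a\le k\}\le kp$ and, by induction,
$\mu\{\hit_a>k\}\le(1-cp)^k\le e^{-cpk}$ for all $k\ge0$. Taking
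$k=\lfloor t/p\rfloor$ gives \eqref{tails}.
\end{proof}

\section{The two strong approximations}\label{main}

We begin with the global approximation.

\begin{theorem}\label{moments}
Let $\mu$ be a Bowen-Gibbs measure. Then
\[
\int\w_n^q\,d\mm\ \backsim\
\begin{cases}
\ \sum_{a\in\A^n}\mu[a]^{1-q} & \text{for } q>-1,\\[1ex]
\ n\sum_{a\in\A^n}\mu[a]^{2} & \text{for } q=-1,\\[1ex]
\ \sum_{a\in\A^n}\mu[a]^{2} & \text{for } q<-1.
\end{cases}
\]
\end{theorem}

\begin{proof}
We have $\int\w_n^q\,d\mm=\sum_{a\in\A^n}\mu[a]\int\hit_a^q\,d\mu$. Fix
$a\in\A^n$ and put $p=\mu[a]$. It suffices to show that $\int\hit_a^q\,d\mu$
is comparable to $p^{-q}$, $np$ and $p$ respectively, with constants
depending only on $c$ and $q$.

Let $q>-1$. By \eqref{tails}, $p\,\hit_a$ is stochastically larger than a
uniform variable on $[0,1]$. It is also stochastically smaller than $p+\xi$,
hence than $1+\xi$, where $\xi$ is exponential with rate $c$. Since
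$t\mapsto t^q$ is monotone, $\int(p\,\hit_a)^q\,d\mu$ lies between the two
finite positive numbers
\[
\int_0^1t^q\,dt\qquad\text{and}\qquad\int_0^\infty(1+t)^q\,c\,e^{-ct}\,dt ,
\]
whose order depends on the sign of $q$.

Let $q<-1$. Since $\mu\{\hit_a=k\}\le p$, with equality for $k=1$,
\[
p\le\int\hit_a^q\,d\mu\le p\sum_{k\ge1}k^q .
\]

Finally, let $q=-1$. The comparison with $p+\xi$ gives
\[
\int\hit_a^{-1}\,d\mu\ge p\int_0^1\frac{c\,e^{-ct}}{p+t}\,dt
\ge c\,e^{-c}\,p\log\frac1p ,
\]
and splitting according to whether $\hit_a\le1/p$ or not gives
\[
\int\hit_a^{-1}\,d\mu\le\sum_{1\le k\le1/p}\frac pk+p
\le p\Big(2+\log\frac1p\Big).
\]
By \eqref{size}, $\log(1/p)$ is comparable to $n$. This finishes the proof.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{CU} the exponent $q=-1$ is grouped with $q<-1$, without
the factor $n$. Theorem \ref{moments} shows that the statement must be
amended at this point, for every Bowen-Gibbs measure. The integral
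$\int_p^{1/2}t^{-|q|}\,dt$ used there is of order $p^{1-|q|}$ when $q<-1$,
but of order $\log(1/p)$ when $q=-1$. Exponential growth rates are not
affected.
\end{remark}

The local approximation comes from the same two inequalities.

\begin{theorem}\label{local}
Let $\mu$ be a Bowen-Gibbs measure and let $\epsilon>1/c$. For $\mm$-almost
every $(x,y)$ and all sufficiently large $n$,
\[
-\epsilon\log n\le\log\big(\w_n(x,y)\,\mu[x_1^n]\big)\le\log\log(n^\epsilon).
\]
\end{theorem}

\begin{proof}
For $n\ge2$, condition on $x_1^n$ and apply \eqref{tails} with
$t=n^{-\epsilon}$ and with $t=\epsilon\log n$. The first inequality fails
with probability at most $n^{-\epsilon}$, and the second with probability at
most $e^c\,n^{-c\epsilon}$. Both bounds are summable, and we conclude by the
Borel-Cantelli lemma, as in \cite{CU}.
\end{proof}

\section{A corollary}\label{cor}

The applications to hitting times in \cite{CU} start from the following two
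limits. We normalize the potential so that $P(\varphi)=0$, and denote by
$h_\mu(T)$ the entropy of $\mu$.

\begin{corollary}[Entropy and hitting-time spectrum]
Let $\mu$ be a Bowen-Gibbs measure. Then $\frac1n\log\w_n\to h_\mu(T)$ almost
surely, and
\[
\lim_{n\to\infty}\frac1n\log\int\w_n^q\,d\mm=
\begin{cases}
P((1-q)\varphi) & \text{for } q\ge-1,\\
P(2\varphi) & \text{for } q<-1.
\end{cases}
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{local} and the
Shannon-McMillan-Breiman theorem. By \eqref{gibbs} and the definition of
pressure, $\frac1n\log\sum_{a\in\A^n}\mu[a]^\beta\to P(\beta\varphi)$ for
every real $\beta$. So the second claim follows from Theorem \ref{moments}.
\end{proof}

\section{Final comments}\label{final}

\subsection{Related works}

Apart from the correction at $q=-1$, the statements of Sections \ref{main}
and \ref{cor} are due to Chazottes and Ugalde \cite{CU}. What we contribute
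is their derivation from Lemma \ref{letter}. The exponential approximation
was revisited in \cite{AAG}, and used in \cite{AACG} to compute the
return-time spectrum. It is finer than Key-lemma \ref{key}, since it
identifies a limit law, but the theorems above do not require this.

The closest elementary tail estimate is \cite[Lemma 3.1]{CR}, inspired by
Kontoyiannis \cite{konto}. It looks for $a$ in disjoint blocks only, and in
the present setting it reads
$\mu\{\hit_a>k\}\le(1-p/C)^{\lfloor k/n\rfloor}$ for a constant $C$. The
resulting bound on the moment of order $q>0$ is too large by a factor $n^q$.
The usual way to reach the correct time scale $1/p$ is a second-moment
estimate for the number of occurrences, as in Galves and Schmitt \cite{GS}.
That route needs upper bounds on correlations, a sum over the self-overlaps
of $a$, and then a decomposition of time into blocks to control the tail.
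The separating letter replaces these three steps. The first inequality in
\eqref{tails} is the standard union bound.

Appending a pattern to the words that avoid it is a classical device, see
Guibas and Odlyzko \cite{GO}, where the resulting overlaps are counted rather
than removed. Lemma \ref{letter} is similar in spirit to the fact, used by
Halava, Harju and Ilie \cite{HHI}, that $w0$ or $w1$ is primitive for every
binary word $w$. The related problem of joining two words without creating a
given pattern is studied in \cite{CMRW}. We do not know a reference for Lemma
\ref{letter} itself, although so elementary a fact may have been noticed
before.

\subsection{An extension}

The theorems of \cite{CU} are stated on the full shift, with a remark that
subshifts of finite type can be treated as well. There the separating letter
may be forbidden. For completeness, we show how to recover \eqref{hazard} in
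that case from the overlap decomposition of \cite{GO}.

Let $\mu$ be a Bowen-Gibbs measure on a topologically mixing subshift given
by a transition matrix on $\A$. For some $g\ge0$, any two admissible words
can be joined by a word of length $g$. So \eqref{gibbs} provides $D\ge1$ such
that, for all words $u,v$,
\[
\mu[uv]\le D\,\mu[u]\,\mu[v],\qquad
\mu\big([u]\cap T^{-|u|-g}[v]\big)\ge D^{-1}\mu[u]\,\mu[v].
\]
Put $m_i=\max_{|u|=i}\mu[u]$. Taking for $v$ a single letter in the second
inequality gives $m_{i+g+1}\le(1-D^{-1}\min_b\mu[b])\,m_i$. Hence
$M=\sum_{i\ge0}m_i$ is finite. Together with \eqref{gibbs}, it also shows
that $\log(1/\mu[a])$ is comparable to $n$ for admissible $a\in\A^n$, which
replaces \eqref{size}.

Fix such a word $a$, with $p=\mu[a]$, and let $f_j=\mu\{\hit_a=j\}$. This
sequence is non-increasing, because
$\{\hit_a=j+1\}\subset T^{-1}\{\hit_a=j\}$. Given $k\ge1$, let $E$ be the
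event that $\hit_a\ge k$ and that $a$ occurs at position $N=k+n+g-1$. Since
$\{\hit_a\ge k\}$ is a union of cylinders of length $k+n-2$,
\[
\mu(E)\ge D^{-1}p\;\mu\{\hit_a\ge k\}.
\]
On $E$ we have $k\le\hit_a\le N$. The values $k,\dots,k+g-1$ contribute at
most $gf_k$ to $\mu(E)$. If $\hit_a=N-i$ with $0\le i<n$, the occurrence at
$N$ prescribes the $i$ letters that follow the first occurrence, so this
value contributes at most $Dm_if_{N-i}\le Dm_if_k$. Therefore
$\mu(E)\le(g+DM)f_k$. This is the lower bound in \eqref{hazard}, with
$1/c=D(g+DM)$. The rest of the proof of Key-lemma \ref{key}, and the proofs
of Theorems \ref{moments} and \ref{local}, are unchanged, the sums being
taken over admissible words.

\end{document}
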